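\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\LL}{\mathbf L^2}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\spl}{\langle}
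\newcommand{\spr}{\rangle}

\title{The modal expansion for time-harmonic Maxwell's equations in open waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study Maxwell's equations at a fixed frequency in an open dielectric waveguide, such as an optical fiber.
The cross section may have any shape, the materials may be discontinuous, and the refractive index may exceed that of the surrounding medium by any amount.
The modal problem is then non-selfadjoint and has continuous spectrum.
First, we prove that the discrete modes and the radiation modes are complete for every frequency outside the discrete set of cut-off frequencies.
Second, we exclude spectral singularities for all but countably many frequencies and derive the modal expansion.
It is Abel summable in general and converges unconditionally for graded-index media.
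Finally, we show by an example that the system is in general incomplete if the modes with complex wavenumber are left out.
\end{abstract}

\section{Introduction}

The theory of optical fibers and integrated photonic devices starts from the following principle \cite{Marcuse,SnyderLove}: at a given frequency, any transverse field is a sum of guided modes and an integral of radiation modes.
Coupled mode theory and mode matching are built on it.
For the full Maxwell system the principle does not follow from the spectral theorem, and to our knowledge it has not been proven for general cross sections.

\subsection{Closed waveguides}

In a heterogeneous waveguide with perfectly conducting walls the modal problem is already non-selfadjoint, but its spectrum is discrete.
Completeness of the modes is obtained from the Keldysh theorem in \cite{Delitsyn,SheSmi,HallaMonk}.
Halla \cite{Halla} recently treated $L^\infty$ materials.
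He splits the transverse field into a divergence-free part and a gradient, and thereby writes the modal operator as a subordinate perturbation of a selfadjoint operator.
The resulting resolvent bounds let him construct the outgoing field and the Calder\'on operator from Dunford--Riesz integrals, with no need for a basis of modes.
This idea is our starting point.

\subsection{Open waveguides}

In the scalar approximation the transverse operator is selfadjoint.
The corresponding expansions are constructed and applied in \cite{MagnaniniSantosa,AlexandrovCiraolo,BGH}.
For Maxwell's equations selfadjointness is recovered if the wavenumber is fixed and the frequency is the unknown, and guided modes are analyzed this way in \cite{BambergerBonnet,JolyPoirier}.
This gives no expansion at a fixed frequency.
There the location and discreteness of the wavenumbers are studied in \cite{KNH}, and completeness is discussed for the circular rod, where the variables separate, in \cite{Shevchenko}.
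Square integrable modes with complex wavenumber were found numerically in \cite{Jablonski}.
For the related questions of radiation conditions and uniqueness in networks of open waveguides we refer to \cite{EMQV}.

\subsection{Non-selfadjoint operators with continuous spectrum}

The known obstruction to eigenfunction expansions for such operators are spectral singularities, i.e., poles of the continued resolvent on the continuous spectrum \cite{Schwartz}.
General results usually exclude them by a smallness condition \cite{Kato}, or assume that there are finitely many and that the resolvent is controlled at high energies \cite{FaupinFrantz}.
In our problem a jump of the permittivity changes the principal part and the domain of the operator, and neither hypothesis is available.

\subsection{Results and structure of the article}

Our main result is Theorem~\ref{thm:complete}, the completeness of the discrete and radiation modes.
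It allows for spectral singularities and for infinitely many complex modes.
Theorem~\ref{thm:nosing} shows that spectral singularities occur for at most countably many frequencies.
At the other non-cut-off frequencies Theorem~\ref{thm:abel} gives the expansion formula.
For $W^{2,\infty}$ materials Theorem~\ref{thm:riesz} shows that the modal operator is similar to the direct sum of a matrix and the Laplacian.
By Proposition~\ref{prop:example}, the principle quoted above fails if only guided and radiation modes are admitted.
We make no claim at cut-off frequencies, and for discontinuous materials we do not remove the summation method.

Besides \cite{Halla} we use the gluing of resolvents from black box scattering \cite{SZ}, the Phragm\'en--Lindel\"of argument of Keldysh (see \cite{Markus}), Lidskii's summation method \cite{Lidskii}, Kato's smoothness theory \cite{Kato} and a theorem of Tsuji on analytic curves \cite{Tsuji}.

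Section~\ref{sec:setting} fixes the assumptions.
Section~\ref{sec:evp} deals with the modal operator, and Section~\ref{sec:res} with its resolvent and the radiation modes.
Completeness is proven in Section~\ref{sec:complete} and the expansions in Section~\ref{sec:exp}.
Two appendices state the classical facts we rely on.

\section{Setting}\label{sec:setting}

\subsection{Geometry and parameters}

We write $(x,z)\in\R^2\times\R$ and $B_r:=\{|x|<r\}$.
The functions $\eps,\mu\in L^\infty(\R^2)$ are real, have a positive lower bound and, after a choice of units, equal $1$ outside $B_1$.
We put $V:=\eps\mu-1$.
The next assumption holds throughout.
It serves only to obtain unique continuation.

\begin{assumption}\label{ass:pw}
Up to a null set, $\R^2$ is the union of disjoint connected open sets $\Omega_0\supset\R^2\setminus\overline{B_1}$, $\Omega_1,\dots,\Omega_M$, on each of which $\eps,\mu$ are Lipschitz.
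For each $j\geq1$ some open disc meets both $\Omega_j$ and $\bigcup_{i<j}\Omega_i$ and lies, up to a null set, in $\bigcup_{i\leq j}\Omega_i$.
\end{assumption}

This covers step-index, graded-index and microstructured fibers with finitely many piecewise smooth interfaces.
The following assumption says that the surrounding medium has the lowest index.
It is used only where stated.

\begin{assumption}\label{ass:index}
It holds that $V\geq0$ and $V\neq0$.
\end{assumption}

\subsection{The waveguide cross section}

Let $\LL:=L^2(\R^2)^2$, with scalar product $\spl\cdot,\cdot\spr$ linear in the first entry.
The indices $c$ and $\loc$ stand for compact support and local integrability, and $\|u\|_\sigma^2:=\spl\sigma u,u\spr$.
We use
\[
\curl E:=\partial_1E_2-\partial_2E_1,\qquad \Curl u:=(\partial_2u,-\partial_1u)^\top,\qquad JE:=(-E_2,E_1)^\top,
\]
so that $J\nabla=-\Curl$, $J\Curl=\nabla$, $\curl J=\div$ and $\div J=-\curl$.
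To a field $E$ we always associate
\[
h:=\mu^{-1}\curl E,\qquad p:=-\eps^{-1}\div(\eps E).
\]
Let $D$ be the Hilbert space of all $E\in\LL$ with $h,p\in H^1(\R^2)$, and define $D_\loc$ accordingly.
For $s\in\C$ we set on $D$ and on $D_\loc$
\[
QE:=\mu\Curl h+\nabla p,\qquad P_s:=Q-sV.
\]
For the frequency $\omega>0$ we write $P:=P_{\omega^2}$.
A tilde on an operator indicates that $\eps$ and $\mu$ are interchanged.

Outside $\overline{B_1}$ the elements of $D_\loc$ belong to $H^2_\loc$ and $P_s=-\Delta$.
We fix real $\chi_0,\chi_1,\chi_2\in C_c^\infty(B_2)$ with $\chi_0=1$ near $\overline{B_1}$ and $\chi_{j+1}=1$ near $\supp\chi_j$, and put $C_j:=[\Delta,\chi_j]$.
Then $\chi_jE\in D$ and $P_s(\chi_jE)=\chi_jP_sE-C_jE$ for $E\in D_\loc$.

The free resolvent $R_0(\ka)$ is defined for $\ka$ on the Riemann surface $\Lambda$ of the logarithm, see Appendix~\ref{app:free}.
We write $-\ka:=e^{i\pi}\ka$ and $\Lambda_+:=\{0\leq\arg\ka\leq\pi\}$.
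A field $E\in D_\loc$ is called \emph{$\ka$-outgoing} if it equals $R_0(\ka)\phi$ outside a compact set for some $\phi\in\LL_c$.

\subsection{Modal problems}

By Lemma~\ref{lem:maxwell} below, a mode with wavenumber $\beta$ corresponds to a solution of $PE=\zeta E$ with $\zeta=\omega^2-\beta^2$.
The \emph{discrete modes} are the root vectors of $P$ in $\LL$.
They are called \emph{guided} if $\zeta<0$ and \emph{complex} if $\zeta\notin\R$.
The \emph{radiation modes} are the distorted plane waves with $\zeta>0$, which we construct in Section~\ref{subsec:rad}.

\begin{problem}\label{prob}
Do the discrete modes and the superpositions of radiation modes span a dense subspace of the transverse fields?
Can a field be recovered from its modal coefficients?
\end{problem}

\begin{definition}
We call $\omega>0$ a cut-off frequency if $PE=0$ has a solution $E\in D_\loc\setminus\{0\}$ which is bounded outside $B_2$.
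\end{definition}

\begin{assumption}\label{ass:cutoff}
The given $\omega>0$ is not among the cut-off frequencies.
\end{assumption}

\section{The modal eigenvalue problem}\label{sec:evp}

\subsection{Reduction to the transverse field}

\begin{lemma}\label{lem:maxwell}
Let $\beta\in\C\setminus\{0\}$ and $\zeta=\omega^2-\beta^2$.
A field $E$ is a solution of $PE=\zeta E$ in $D_\loc$ if and only if there is a locally square integrable solution $\mathcal E=(E,E_N)e^{i\beta z}$, $\mathcal H=(H,H_N)e^{i\beta z}$ of
\[
\nabla\times\mathcal E=i\omega\mu\mathcal H,\qquad \nabla\times\mathcal H=-i\omega\eps\mathcal E\qquad\text{in }\R^3.
\]
The operators $P$ and $\tilde P$ have the same cut-off frequencies.
\end{lemma}

\begin{proof}
The first equation and $\nabla\cdot(\eps\mathcal E)=0$ say that
\[
i\omega H_N=h,\qquad i\beta E_N=p,\qquad i\omega\mu H=J(i\beta E-\nabla E_N).
\]
With these relations, the transverse part $\Curl H_N+i\beta JH=-i\omega\eps E$ of the second equation becomes $QE+\beta^2E=\omega^2\eps\mu E$.
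The longitudinal part then follows, because $\nabla\times\mathcal H+i\omega\eps\mathcal E$ is divergence-free and $\beta\neq0$.
In particular $E$ determines the solution.
By the symmetry $(\mathcal E,\mathcal H,\eps,\mu)\mapsto(\mathcal H,-\mathcal E,\mu,\eps)$ so does $H$, and $\tilde PH=\zeta H$.
For $\zeta=0$ both fields are harmonic outside $\overline{B_1}$, so one is bounded outside $B_2$ if the other is.
\end{proof}

\subsection{Sectoriality}

As in \cite{Halla} we split $\LL$ into the fields with $\div(\mu^{-1}E)=0$ and the curl-free fields.
The operator $A:=\mu\Curl\mu^{-1}\curl$ acts in the first summand and annihilates the second, while $B:=-\nabla\eps^{-1}\div\eps$ maps into the second.
It is convenient to express this triangular structure as a factorization.
Let $\delta(\zeta):=\dist(\zeta,[0,\infty))$.

\begin{lemma}\label{lem:sect}
For $\zeta\notin[0,\infty)$ we have $\|(Q-\zeta)^{-1}\|\leq C|\zeta|\,\delta(\zeta)^{-2}$.
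For every $\theta>0$ there are $C_\theta,\varrho_\theta$ such that
\begin{equation}\label{eq:sect}
\|(P-\zeta)^{-1}\|\leq C_\theta|\zeta|^{-1}\qquad\text{if }\theta\leq|\arg\zeta|\leq\pi,\ |\zeta|\geq\varrho_\theta.
\end{equation}
The space $D$ is dense in $\mathbf H(\curl;\R^2)$ and in $\LL$, and $P^*=J\tilde PJ^{-1}$.
\end{lemma}

\begin{proof}
With the domains $\{h\in H^1\}$ and $\{p\in H^1\}$, the operators $A$ and $B$ are selfadjoint and non-negative for the weights $\mu^{-1}$ and $\eps$ respectively.
Since $AB=0$, we have $(A-\zeta)(B-\zeta)=-\zeta(Q-\zeta)$ on $D=D(A)\cap D(B)$.
If $g\in D(A)$ and $E=(B-\zeta)^{-1}g$, then $\zeta E=BE-g\in D(A)$.
Hence
\begin{equation}\label{eq:fact}
(Q-\zeta)^{-1}=-\zeta(B-\zeta)^{-1}(A-\zeta)^{-1}.
\end{equation}
This gives the first bound, and \eqref{eq:sect} follows with a Neumann series.
For $g\in D(A)$ the field $t(B+t)^{-1}g\in D$ has the same curl as $g$ and tends to $g$ in $\LL$ as $t\to\infty$.
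As $D(A)$ is dense in the form domain $\mathbf H(\curl;\R^2)$ of $A$, so is $D$.
Finally, $A^*=\mu^{-1}A\mu=J\tilde BJ^{-1}$ and $B^*=\eps B\eps^{-1}=J\tilde AJ^{-1}$.
Taking adjoints in \eqref{eq:fact} yields the last claim.
\end{proof}

\begin{lemma}\label{lem:schatten}
If $\chi\in C_c^\infty(\R^2)$ equals $1$ near $\overline{B_1}$, then $\chi\colon D\to\LL$ belongs to the Schatten class $\mathfrak S_3$.
\end{lemma}

\begin{proof}
Let $\supp\chi\subset B_\rho$ and $F:=\chi E$.
Solve $-\Delta u=\curl F$ in $B_\rho$ with Neumann boundary condition.
Then $\Curl u\in H^1(B_\rho)^2$ and $F-\Curl u\in\nabla H_0^1(B_\rho)$.
With the $\eps$-orthogonal projection $\pi_\eps$ onto $\nabla H^1_0(B_\rho)$ we obtain $F=(1-\pi_\eps)\Curl u+\pi_\eps F$.
The second term depends boundedly on $\div(\eps F)\in H^{-1}(B_\rho)$.
So the two terms factor through the embeddings $H^1\hookrightarrow L^2$ and $L^2\hookrightarrow H^{-1}$, whose singular values are $O(j^{-1/2})$.
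\end{proof}

\subsection{Location of the wavenumbers}

\begin{lemma}\label{lem:ucp}
Let $s,\zeta\in\C$. A compactly supported solution $E\in D$ of $P_sE=\zeta E$ vanishes.
\end{lemma}

\begin{proof}
Where $\eps,\mu$ are Lipschitz, we have $E\in H^1_\loc$ and
\[
|\curl E|+|\div E|+|\Curl(\mu h)+\nabla p|\leq C(|E|+|h|+|p|).
\]
Form the combinations $E_1-iE_2$ and $p-i\mu h$ from the real parts of $E,h,p$, and likewise from the imaginary parts.
This gives a $\C^4$-valued function $w\in H^1_\loc$ with $|\bar\partial w|\leq C|w|$.
Such a function vanishes on a connected open set if it vanishes on a non-empty open subset \cite{Carleman}.
So $E=0$ in $\Omega_0$.
We cross the interfaces as in \cite{BCT}.
If $E=0$ in $\Omega_i$ for all $i<j$, then in the disc from Assumption~\ref{ass:pw} the equations remain true with $\eps,\mu$ replaced by positive Lipschitz extensions of their restrictions to $\Omega_j$.
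Thus $E$ vanishes in this disc and then in $\Omega_j$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $E\in D_\loc\setminus\{0\}$ solve $P_sE=\zeta E$ with $s,\zeta\in\C$, and put $\beta^2:=s-\zeta$.
\begin{enumerate}[I)]
\item If $E\in D$ and $\zeta<0$, then $s\in\R$.
\item If $E\in D$, $s<0$ and $V\geq0$, then $\zeta\in[0,\infty)$.
\item If $\zeta=\ka^2$ with $\ka>0$, $s\in\R$ and $s\beta^2>0$, then $E$ is not $\ka$-outgoing.
\end{enumerate}
\end{lemma}

\begin{proof}
With $Y:=\nabla p+\beta^2E$ the equation reads $\mu^{-1}Y=s\eps E-\Curl h$.
Taking all integrals over $B_r$, $r>1$, put $a:=\|h\|_\mu^2$, $b:=\|E\|^2_\eps$, $c:=\|Y\|^2_{1/\mu}$ and $d:=\|p\|_\eps^2$.
Let the indices $r$ and $\tau$ denote radial and tangential components on $\partial B_r$.
Integration by parts gives
\begin{equation}\label{eq:energy}
\spl\mu^{-1}Y,E\spr=sb-a+\oint h\bar E_\tau,\qquad
\spl\mu^{-1}Y,\nabla p\spr=sd+\oint\big(sE_r\bar p+h\,\partial_\tau\bar p\big).
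\end{equation}
For $E\in D$ we integrate over $\R^2$ instead, without boundary terms, and obtain
\begin{equation}\label{eq:abcd}
c=sd+\overline{\beta^2}\,(sb-a).
\end{equation}

\emph{Proof of I).}
The imaginary part of \eqref{eq:abcd} is $(d+a-\zeta b)\Im s=0$.

\emph{Proof of II).}
Here $a-sb>0$, so \eqref{eq:abcd} shows that $\beta^2$ is real and $c\leq-\beta^2(a-sb)$.
As $\mu^{-1}\leq\eps$, we also have $(a-sb)^2=|\spl\mu^{-1}Y,E\spr|^2\leq cb$.
Hence $a-sb\leq-\beta^2b$, and so $\zeta\geq0$.

\emph{Proof of III).}
Since $c$ is real, \eqref{eq:energy} gives $\Im\oint(sE_r\bar p+h\,\partial_\tau\bar p+\beta^2h\bar E_\tau)=0$.
We multiply by $\zeta$ and insert $\zeta E_r=\partial_rp+\partial_\tau h$ and $\zeta E_\tau=\partial_\tau p-\partial_rh$.
The tangential derivatives add up to $s\,\partial_\tau(h\bar p)$, which leaves
\[
s\Im\oint\bar p\,\partial_rp+\beta^2\Im\oint\bar h\,\partial_rh=0.
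\]
Suppose that $E$ is outgoing.
For large $r$ each of $h,p$ has the form $u=\sum_mc_mH^{(1)}_m(\ka r)e^{im\varphi}$, and $\Im\oint\bar u\,\partial_ru=4\sum_m|c_m|^2$.
As $s$ and $\beta^2$ have the same sign, $h$, $p$ and therefore $E$ vanish for large $r$.
This contradicts Lemma~\ref{lem:ucp}.
\end{proof}

\begin{proposition}\label{prop:cutoff}
Under Assumption~\ref{ass:index} every bounded interval contains only finitely many cut-off frequencies.
\end{proposition}

\begin{proof}
Let $E$ solve $P_sE=0$ and be bounded outside $B_2$.
Being harmonic there, it satisfies $h,p=O(|x|^{-2})$ and $\nabla h,\nabla p=O(|x|^{-3})$.
First let $s<0$.
We test $\Curl h+\mu^{-1}\nabla p=s\mu^{-1}VE$ with $\nabla p$ and with $E$, and use $\mu^{-1}=\eps-\mu^{-1}V$.
This gives
\[
\|h\|_\mu^2+\|p\|_\eps^2-s^{-1}\|\nabla p\|_{1/\mu}^2=s\spl\mu^{-1}VE,E\spr\leq0.
\]
So $E=\nabla w$ with $\div(\eps\nabla w)=0$, and $E$ vanishes on an open set on which $V>0$.
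Planar equations in divergence form with bounded measurable coefficients have the unique continuation property \cite[Ch.~16]{AIM}.
Hence $E=0$.

Now let $D_c:=\{u\in D\colon\supp u\subset\overline{B_2}\}$, let $N$ be the logarithmic potential from \eqref{eq:low}, and consider
\[
L_s\colon D_c\times\C^2\to\LL\times\C^2,\qquad L_s(u,c):=\Big(P_su+C_1(c+NC_0u),\ \int C_0u\Big).
\]
The map $(u,c)\mapsto u+(1-\chi_1)(c+NC_0u)$ is injective and sends $\ker L_s$ to solutions of the above kind.
Conversely, by Liouville's theorem such a solution satisfies $\int C_0E=0$ and $(1-\chi_0)E=c+NC_0E$ for some $c$, so it is the image of $(\chi_1E,c)\in\ker L_s$.
By Lemmas~\ref{lem:sect} and~\ref{lem:schatten}, $L_{-1}$ has closed range.
It is injective, so it has a left inverse $L'$.
Then $L'L_s=1+(s+1)K'$ with a compact $K'$, and this operator is injective except for finitely many $s$ in any bounded set.
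\end{proof}

\section{The resolvent near the continuous spectrum}\label{sec:res}

\subsection{Meromorphic continuation}

\begin{lemma}\label{lem:cont}
The function $R(\ka):=(P-\ka^2)^{-1}$ is meromorphic for $0<\arg\ka<\pi$, with principal parts of finite rank.
As a map $\LL_c\to D_\loc$ it extends meromorphically to $\Lambda$.
If $\ka$ is not a pole and $f\in\LL_c$, then $R(\ka)f$ is the only $\ka$-outgoing solution of $(P-\ka^2)E=f$, and
\begin{align}
R(\ka)f&=\chi_0R(\ka)f+R_0(\ka)f^\sharp(\ka),\qquad f^\sharp(\ka):=(1-\chi_0)f+C_0R(\ka)f,\label{eq:out}\\
R(\ka)f&=(1-\chi_0)R_0(\ka)f+R(\ka)\big(\chi_0f-C_0R_0(\ka)f\big).\label{eq:in}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau>0$ be large, $\ka$ close to $i\tau$, $E=R(\ka)f$ and $u:=\chi_1E$.
Commuting $P$ with the functions $\chi_j$ gives \eqref{eq:out}, \eqref{eq:in} and
\begin{align}
(P-\ka^2)u+C_1R_0(\ka)C_0u&=\chi_1f-C_1R_0(\ka)(1-\chi_0)f=:f^\flat(\ka),\label{eq:T}\\
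E&=u+(1-\chi_1)R_0(\ka)\big((1-\chi_0)f+C_0u\big).\label{eq:E}
\end{align}
Since $u=\chi_2u$, it follows that $(1+K(\ka))u=\chi_2(P+\tau^2)^{-1}f^\flat(\ka)$, where
\[
K(\ka):=\chi_2(P+\tau^2)^{-1}\big(C_1R_0(\ka)C_0-\tau^2-\ka^2\big)\chi_2\colon D\to D.
\]
The coefficients of $C_0$ and $C_1$ have disjoint supports.
Thus $C_1R_0(\ka)C_0$ has a smooth kernel, which is exponentially small for $\ka=i\tau$.
We fix $\tau$ so large that $\|K(i\tau)\|<1$.
By Lemma~\ref{lem:schatten}, $K$ is holomorphic on $\Lambda$ with values in $\mathfrak S_3$.
The analytic Fredholm theorem and \eqref{eq:E} now continue $R(\ka)$, as a map $\LL\to D$ for $0<\arg\ka<\pi$ and as a map $\LL_c\to D_\loc$ on $\Lambda$.
All identities persist, including those which say that $R(\ka)$ inverts $P-\ka^2$.

An outgoing field can be written as $E=w+(1-\chi_0)R_0(\ka)\phi$ with compactly supported $w\in D$ and $\phi\in\LL_c$.
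For fixed $w$ and $\phi$ the identity $R(\ka)(P-\ka^2)E=E$ holds near $i\tau$, and hence away from the poles.
This proves uniqueness.
\end{proof}

For $\rho\geq3$ let $m_\rho(\ka)$ be the norm of $R(\ka)$ as an operator in $L^2(B_\rho)^2$.
By \eqref{eq:out} and \eqref{eq:in}, $m_\rho$ tends to infinity at every pole of $R$.
The same two formulas and interior elliptic regularity show that
\begin{equation}\label{eq:global}
\|(P-\zeta)^{-1}\|\leq C(1+|\zeta|)^2\big(1+\delta(\zeta)^{-1}\big)^2\big(1+m_3(\ka)\big),\qquad\zeta=\ka^2,\quad0<\arg\ka<\pi.
\end{equation}

\subsection{Estimates for small and large $\ka$}

\begin{lemma}\label{lem:low}
Under Assumption~\ref{ass:cutoff} each $m_\rho$ is bounded for small $\ka\in\Lambda_+$.
\end{lemma}

\begin{proof}
Otherwise there are $\ka_n\to0$ in $\Lambda_+$ and $f_n\to0$ in $L^2(B_\rho)^2$ such that $E_n:=R(\ka_n)f_n$ has norm one in $L^2(B_\rho)^2$.
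By interior regularity in $B_3\setminus\overline{B_1}$, the sequence $\chi_1E_n$ is bounded in $D$.
Along a subsequence it converges weakly in $D$ and strongly in $\LL$, and $f_n^\sharp(\ka_n)\to\phi$ in $\LL$.
The fields $R_0(\ka_n)f_n^\sharp(\ka_n)=(1-\chi_0)E_n$ are bounded in $L^2(B_\rho)^2$.
So by \eqref{eq:low} the vectors $\log\ka_n\int f_n^\sharp(\ka_n)$ are bounded.
Hence $\int\phi=0$, and along a further subsequence $(1-\chi_0)E_n\to c+N\phi$ in $\LL_\loc$ with a constant $c$.
The limit of $E_n$ is a non-trivial solution of $PE=0$ which is bounded outside $B_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:high}
There are $\nu\in\mathbb N$ and, for all large $n$, radii $r_n\in(n,n+1)$ such that $m_\rho(\ka)\leq C_\rho\exp(n^\nu)$ for $\ka\in\Lambda_+$ with $|\ka|=r_n$.
\end{lemma}

\begin{proof}
The range $\pi/4\leq\arg\ka\leq3\pi/4$ is covered by \eqref{eq:sect}.
Elsewhere it suffices by \eqref{eq:E} to bound $(1+K(\ka))^{-1}$.
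In the quadrant $G:=\{\Re\ka>1,\ \Im\ka>-1\}$ we have $\|K(\ka)\|_{\mathfrak S_3}\leq C|\ka|^2$.
Put $\mathfrak d(\ka):=\det_3(1+K(\ka))$.
By \eqref{eq:det}, both $|\mathfrak d|$ and $|\mathfrak d|\,\|(1+K)^{-1}\|$ are at most $M_n:=\exp(Cn^6)$ in $G\cap\{|\ka|\leq3n\}$.
It remains to bound $|\mathfrak d|$ from below.

Fix $\ka_0\in G$ with $\mathfrak d(\ka_0)\neq0$.
We use discs whose radius is a tenth of the distance from their center to $\partial G$.
The set $G_n:=\{n\leq|\ka|\leq n+1,\ 0\leq\arg\ka\leq\pi/4\}$ is covered by $O(\log n)$ of them.
Each of these is reached from $\ka_0$ by a chain of $O(\log n)$ such discs, in which every center lies in the preceding disc.
We choose the discs so that these properties survive when the centers move by a small fixed fraction of the radii.

Apply Lemma~\ref{lem:cartan} along the chains with a small fixed $\eta$, moving each center out of the exceptional discs.
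Every step multiplies $\log(M_n/|\mathfrak d|)$ by at most a constant.
So this quantity is at most $n^C$ at the centers of the covering discs.
One more application, with $\eta=n^{-2}$, gives a bound of the same form on $G_n$ outside discs whose radii add up to $o(1)$.
We argue in the same way in the quadrant $\{\Re\ka<-1,\ \Im\ka>-1\}$ and choose a circle which avoids all exceptional discs.
\end{proof}

We call $\cS:=\{\ka>0\colon\ka\text{ is a pole of }R\}$ the set of \emph{spectral singularities}.
Complex conjugation shows that $\ka>0$ is a pole if and only if $-\ka$ is.

\begin{theorem}\label{thm:spec}
Let Assumption~\ref{ass:cutoff} hold.
Neither $P$ nor $P^*$ has an eigenvalue in $[0,\infty)$.
The spectrum of $P$ outside $[0,\infty)$ consists of eigenvalues $\zeta_j$ with Riesz projections $\Pi_j$ of finite rank.
Any bounded set contains only finitely many $\zeta_j$ and finitely many points of $\cS$, and for each $\theta>0$ only finitely many $\zeta_j$ satisfy $|\arg\zeta_j|\geq\theta$.
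\end{theorem}

\begin{proof}
An eigenfunction with $\zeta>0$ vanishes outside $B_1$ by Rellich's lemma, so Lemma~\ref{lem:ucp} applies.
An eigenfunction with $\zeta=0$ is bounded outside $B_2$, which Assumption~\ref{ass:cutoff} excludes.
By Lemmas~\ref{lem:maxwell} and~\ref{lem:sect} the same holds for $P^*$.
The other claims follow from \eqref{eq:sect} and Lemmas~\ref{lem:cont} and~\ref{lem:low}.
\end{proof}

\subsection{Radiation modes}\label{subsec:rad}

For $\ka>0$ and $a\in L^2(\mathbb S^1)^2$ let $(U(\ka)a)(x):=\int_{\mathbb S^1}e^{i\ka\vartheta\cdot x}a(\vartheta)\,\mathrm d\vartheta$.
Its formal adjoint $U(\ka)^*$ restricts the Fourier transform to the circle of radius $\ka$.

\begin{definition}
Let $\ka\in(0,\infty)\setminus\cS$.
The radiation mode with amplitude $a$ and the radiation coefficient of $f\in\LL_c$ are
\[
\Psi(\ka)a:=(1-\chi_0)U(\ka)a-R(\ka)C_0U(\ka)a,\qquad (\cF f)(\ka):=U(\ka)^*f^\sharp(-\ka).
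\]
Let $\mathcal A:=L^2\big((0,\infty),\ka\,\mathrm d\ka;L^2(\mathbb S^1)^2\big)$, and let $\mathcal A_c$ consist of its elements with compact support in $(0,\infty)\setminus\cS$.
The wave packet with amplitude $a\in\mathcal A_c$ is
\[
Wa:=\frac1{4\pi^2}\int_0^\infty\Psi(\ka)a(\ka)\,\ka\,\mathrm d\ka.
\]
\end{definition}

We have $(P-\ka^2)\Psi(\ka)a=0$, and far away $\Psi(\ka)a$ is the sum of the incident wave $U(\ka)a$ and an outgoing wave.
These modes propagate for $\ka<\omega$ and are evanescent for $\ka>\omega$.
Since $C_0^*=-C_0$, the coefficient $\cF f$ is the scalar product of $f$ with the radiation modes of $P^*=J\tilde PJ^{-1}$.
This is the customary overlap integral with the transverse magnetic field.

\begin{lemma}\label{lem:jump}
For $f\in\LL_c$ and $\ka\in(0,\infty)\setminus\cS$,
\begin{equation}\label{eq:jump}
R(\ka)f-R(-\ka)f=\frac i{4\pi}\Psi(\ka)(\cF f)(\ka).
\end{equation}
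For $a\in\mathcal A_c$ we have $Wa\in D$, $PWa=W(\ka^2a)$ and $\Pi_jWa=0$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:stone}, $v:=(R_0(\ka)-R_0(-\ka))f^\sharp(-\ka)$ equals $\frac i{4\pi}U(\ka)(\cF f)(\ka)$.
By \eqref{eq:out}, the field $R(-\ka)f+(1-\chi_0)v$ is $\ka$-outgoing, and $P-\ka^2$ maps it to $f+C_0v$.
So it equals $R(\ka)(f+C_0v)$, which is \eqref{eq:jump}.

By \eqref{eq:out} again,
\[
\Psi(\ka)a(\ka)=(1-\chi_0)U(\ka)a(\ka)+\phi_1(\ka)+R_0(\ka)\phi_2(\ka),
\]
where $\phi_i(\ka)$ is supported in $B_2$ and $\|\phi_i(\ka)\|\leq C\|a(\ka)\|$ on $\supp a$.
The integral of the first term lies in $\LL$ by Plancherel's theorem, and that of the third by \eqref{eq:kato2} and duality.
The identity $PWa=W(\ka^2a)$ holds locally.
As both $Wa$ and $W(\ka^2a)$ are in $\LL$, we obtain $Wa\in D$.
Finally, $Wa=(P-\zeta_j)^kW((\ka^2-\zeta_j)^{-k}a)$ for all $k$, so that $\Pi_jWa=0$.
\end{proof}

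\section{Completeness of the modes}\label{sec:complete}

We can now answer the first question of Problem~\ref{prob}.

\begin{theorem}\label{thm:complete}
Let Assumptions~\ref{ass:pw} and~\ref{ass:cutoff} hold.
Then the span $\mathcal M$ of the discrete modes and the wave packets $Wa$, $a\in\mathcal A_c$, is dense in $\LL$, in $\mathbf H(\curl;\R^2)$ and in $\mathbf H^{-1/2}(\curl;\R^2)$.
Under Assumption~\ref{ass:index} this applies to all frequencies outside a discrete set.
\end{theorem}

\begin{proof}
Let $g\in\LL$ be orthogonal to $\mathcal M$, and put $F_f(\zeta):=\spl(P-\zeta)^{-1}f,g\spr$ for $f\in\LL$.
The principal parts of the resolvent map into the root spaces.
So $F_f$ is holomorphic in $\C\setminus[0,\infty)$.
Let $\Sigma:=\{0\}\cup\{\ka^2\colon\ka\in\cS\}$, which is discrete by Theorem~\ref{thm:spec}.

\emph{Step 1: for $f\in\LL_c$ the function $F_f$ is holomorphic in $\C\setminus\Sigma$.}
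Let $I\subset(0,\infty)\setminus\Sigma$ be a compact interval.
By \eqref{eq:out},
\[
F_f(\zeta)=\spl\chi_0R(\ka)f,g\spr+\spl f^\sharp(\ka),(-\Delta-\bar\zeta)^{-1}g\spr,\qquad\zeta=\ka^2,\quad0<\arg\ka<\pi.
\]
For the moment let $g\in\LL$ be arbitrary.
By \eqref{eq:kato1}, $\|F_f(\cdot\pm i\eta)\|_{L^2(I)}\leq C\|g\|$ for small $\eta>0$.
For $g\in\LL_c$ these functions converge uniformly as $\eta\to0$.
Hence for every $g$ they converge in $L^2(I)$, and the limits $F_f^\pm$ depend continuously on $g$.
For $b\in C(I)$, extended by zero, \eqref{eq:jump} yields
\[
\int_Ib\,(F^+_f-F^-_f)\,\mathrm d\zeta=2\pi i\,\big\spl W\big(b(\ka^2)\cF f\big),g\big\spr,
\]
first for $g\in\LL_c$ and then for all $g$.
For our $g$ the right-hand side vanishes.
Thus $F_f^+=F_f^-$, and Morera's theorem applies.

\emph{Step 2: $F_f$ is entire for all $f\in\LL$.}
Let $\sigma\geq0$.
By \eqref{eq:global} and Lemmas~\ref{lem:cont} and~\ref{lem:low} there is $k$ such that
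\[
|F_f(\zeta)|\leq C\|f\|\,|\zeta-\sigma|^{-k}|\Im\zeta|^{-2}
\]
near $\sigma$, with $k=0$ if $\sigma\notin\Sigma$.
For $f\in\LL_c$ we use the sub-mean value inequality for $|F_f|^{1/4}$.
It shows that $|F_f|\leq C\|f\|$ locally in $\C\setminus\Sigma$.
Applied on discs of radius $|\zeta-\sigma|/2$, it gives $|F_f(\zeta)|\leq C\|f\|\,|\zeta-\sigma|^{-k-2}$ near $\sigma\in\Sigma$.
By density, every $F_f$ is meromorphic in $\C$ with poles of order at most $k+2$ at $\sigma$, and the Laurent coefficients are bounded functionals of $f$.

Suppose that some $F_f$ has a pole at $\sigma$.
Write the coefficient of the highest order which occurs as $\spl f,g_0\spr$ with $g_0\neq0$.
For $E\in D$ we have $F_{PE}(\zeta)-\zeta F_E(\zeta)=\spl E,g\spr$, and therefore $\spl(P-\sigma)E,g_0\spr=0$.
So $\sigma$ is an eigenvalue of $P^*$, contrary to Theorem~\ref{thm:spec}.

\emph{Step 3: $g=0$.}
On the circle $|\zeta|=r_n^2$ we have $\delta(\zeta)\geq|\zeta-r_n^2|/2$.
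By \eqref{eq:global} and Lemma~\ref{lem:high}, $|(\zeta-r_n^2)^2F_f(\zeta)|\leq\exp(Cn^\nu)$ on this circle, and hence inside it.
Thus $F_f$ has finite order.
By \eqref{eq:sect} it tends to zero outside every sector $|\arg\zeta|<\theta$.
For small $\theta$ the theorems of Phragm\'en--Lindel\"of and Liouville give $F_f=0$.
So $g$ is orthogonal to $D$, and $g=0$.

\emph{Step 4: the other spaces.}
By Lemma~\ref{lem:jump}, the isomorphism $(P+\tau^2)^{-1}\colon\LL\to D$ maps $\mathcal M$ into itself.
So $\mathcal M$ is dense in $D$.
The embeddings $D\subset\mathbf H(\curl;\R^2)\subset\mathbf H^{-1/2}(\curl;\R^2)$ are dense.
The last claim is Proposition~\ref{prop:cutoff}.
\end{proof}

\section{Modal expansions}\label{sec:exp}

\subsection{Absence of spectral singularities}

Lemma~\ref{lem:loc}.III) excludes outgoing solutions in the propagating range $\ka<\omega$.
In the evanescent range the two terms of the flux have opposite signs, and that argument fails.
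Instead, we continue a hypothetical family of singularities to imaginary frequencies, where the signs agree again.

\begin{theorem}\label{thm:nosing}
Let Assumptions~\ref{ass:pw} and~\ref{ass:index} hold.
Then $\cS=\emptyset$ for all but countably many $\omega>0$.
\end{theorem}

\begin{proof}
For $(s,\ell)\in\C^2$ let $\ka\in\Lambda$ be the point with $\log\ka=\ell$, and set
\[
T(s,\ell):=P_s-\ka^2+C_1R_0(\ka)C_0\colon D_c\to\LL,\qquad \mathcal Z:=\{(s,\ell)\colon\ker T(s,\ell)\neq\{0\}\}.
\]
If $\ka\in\cS$ at the frequency $\omega$, then by \eqref{eq:E} the function $u=\chi_1R(\cdot)f$ has a pole at $\ka$ for some $f$.
By \eqref{eq:T} its leading coefficient lies in the kernel of $T$, so $(\omega^2,\log\ka)\in\mathcal Z$.
On the other hand, for $u\in\ker T(s,\ell)\setminus\{0\}$ the field $E=u+(1-\chi_1)R_0(\ka)C_0u$ is a $\ka$-outgoing solution of $P_sE=\ka^2E$.
It is non-trivial, since $E=0$ would give $C_0u=0$ and then $u=0$.
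It belongs to $D$ if $0<\Im\ell<\pi$.
Lemma~\ref{lem:loc} therefore shows:
\begin{enumerate}[(a)]
\item if $(s,\ell)\in\mathcal Z$ and $\Im\ell=\pi/2$, then $s\in\R$;
\item $\mathcal Z$ contains no point with $s<0$ and $0\leq\Im\ell<\pi$.
\end{enumerate}

The family $T$ is entire and differs by compact operators from $Q+1$, which is bounded below on $D_c$.
Locally a Schur complement reduces its kernel to that of a holomorphic family on a finite dimensional space.
So $\mathcal Z$ is locally the common zero set of holomorphic minors.
By (b) it is a proper analytic subset of $\C^2$, and thus a countable union of points and irreducible curves.

Suppose that the claim is false.
Then an irreducible curve $Z\subset\mathcal Z$ contains points of $\R^2$ with uncountably many different $s$.
These points are fixed by $c_0(s,\ell):=(\bar s,\bar\ell)$.
Distinct irreducible curves meet in a countable set, so $c_0(Z)=Z$.
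By Lemma~\ref{lem:tsuji} there is a point $(s_*,\ell_*)\in Z$ with $s_*<0$.

If $Z$ does not meet $\{\Im\ell=\pi/2\}$, then, being connected and $c_0$-invariant, it lies in $\{|\Im\ell|<\pi/2\}$.
One of the points $(s_*,\ell_*)$ and $(s_*,\bar\ell_*)$ contradicts (b).

Otherwise $\ell$ is non-constant on $Z$, and hence an open map.
So $Z$ has uncountably many points with $\Im\ell=\pi/2$.
By (a) they are fixed by $c_1(s,\ell):=(\bar s,\bar\ell+i\pi)$, whence $c_1(Z)=Z$.
Then $Z$ is invariant under the translation $c_1c_0\colon\ell\mapsto\ell+i\pi$ and its inverse.
A translate of $(s_*,\ell_*)$ contradicts (b).
\end{proof}

\subsection{Piecewise Lipschitz materials}

Under Assumption~\ref{ass:index}, the conditions on $\omega$ in the next two theorems hold for all but countably many frequencies, by Proposition~\ref{prop:cutoff} and Theorem~\ref{thm:nosing}.

\begin{theorem}\label{thm:abel}
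Let Assumptions~\ref{ass:pw} and~\ref{ass:cutoff} hold and let $\cS=\emptyset$.
With $\nu$ and $r_n$ from Lemma~\ref{lem:high}, every $f\in\LL_c$ satisfies
\begin{equation}\label{eq:abel}
f=\lim_{t\to0+}\lim_{n\to\infty}\bigg(\sum_{|\zeta_j|<r_n^2}e^{-tP^\nu}\Pi_jf+\frac1{4\pi^2}\int_0^{r_n}e^{-t\ka^{2\nu}}\Psi(\ka)(\cF f)(\ka)\,\ka\,\mathrm d\ka\bigg).
\end{equation}
Here $e^{-tP^\nu}$ is the matrix exponential on the range of $\Pi_j$.
The inner limit exists in $\LL_\loc$ and belongs to $\LL$, and the outer limit exists in $\LL$.
\end{theorem}

\begin{proof}
Let $\theta:=\pi/(4\nu)$, $\varrho\geq\varrho_\theta$ and $\mathcal U:=\{|\zeta|<\varrho\}\cup\{|\arg\zeta|<\theta\}$.
With $\partial\mathcal U$ positively oriented, the Dunford--Riesz integral
\[
S_t:=-\frac1{2\pi i}\int_{\partial\mathcal U}e^{-t\zeta^\nu}(P-\zeta)^{-1}\,\mathrm d\zeta
\]
does not depend on $\varrho$.
The choice $\varrho=t^{-1/\nu}$ and \eqref{eq:sect} show that $\|S_t\|$ stays bounded as $t\to0$.
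For $f\in D$ we insert $(P-\zeta)^{-1}f=-\zeta^{-1}f+\zeta^{-1}(P-\zeta)^{-1}Pf$.
The first term contributes $f$.
The second is $O(|\zeta|^{-2})$ outside $\mathcal U$, so its contribution tends to zero by dominated convergence and Cauchy's theorem.
Hence $S_tf\to f$ for all $f\in\LL$.

Now let $f\in\LL_c$ and $t>0$.
We truncate the contour at $|\zeta|=r_n^2$ and close it by the arc of this circle in $\mathcal U$.
On the arc, $|e^{-t\zeta^\nu}|\leq\exp(-tn^{2\nu}/2)$.
By Lemma~\ref{lem:high} its contribution tends to zero in $\LL_\loc$.
We apply the residue theorem in the truncated domain, slit along $[0,r_n^2]$.
As an $\LL_\loc$-valued function, the integrand is continuous up to both sides of the slit because $\cS=\emptyset$, and it is bounded near $0$ by Lemma~\ref{lem:low}.
The residues give the sum in \eqref{eq:abel}.
The slit gives
\[
\frac1{2\pi i}\int_0^{r_n}e^{-t\ka^{2\nu}}\big(R(\ka)f-R(-\ka)f\big)\,2\ka\,\mathrm d\ka,
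\]
which by \eqref{eq:jump} is the integral in \eqref{eq:abel}.
\end{proof}

\subsection{Graded-index materials}

\begin{theorem}\label{thm:riesz}
Let $\eps,\mu\in W^{2,\infty}(\R^2)$, let Assumption~\ref{ass:cutoff} hold and let $\cS=\emptyset$.
Then the discrete modes span a finite dimensional space $\mathcal N$, and $W$ and $\cF$ extend to bounded operators $\mathcal A\to\LL$ and $\LL\to\mathcal A$.
The map $\mathcal N\times\mathcal A\to\LL$, $(f_0,a)\mapsto f_0+Wa$, is an isomorphism which transforms $P$ into $P|_{\mathcal N}\oplus\ka^2$.
For all $f\in\LL$,
\begin{equation}\label{eq:parseval}
f=\sum_j\Pi_jf+W\cF f,\qquad C^{-1}\|f\|^2\leq\sum_j\|\Pi_jf\|^2+\|\cF f\|_{\mathcal A}^2\leq C\|f\|^2.
\end{equation}
\end{theorem}

\begin{proof}
Here $D=H^2(\R^2)^2$ and $P=-\Delta+\cV$, where
\[
\cV E:=-(\curl E)\Curl\log\mu-\nabla(E\cdot\nabla\log\eps)-\omega^2VE
\]
is a first order operator with bounded coefficients supported in $\overline{B_1}$.

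\emph{Step 1: large $\ka$.}
Let $\ka\in\Lambda_+$ be large and not a pole, $\supp f\subset B_2$ and $E=R(\ka)f$, so that
\begin{equation}\label{eq:graded}
\mu\Curl h+\nabla p=(\ka^2+\omega^2V)E+f.
\end{equation}
We apply $\curl$ and $\div\eps$ and use $\div(\eps\mu\Curl h)=\nabla V\cdot\Curl h$.
The result is
\begin{align*}
(-\Delta-\ka^2)(\mu^{1/2}h)&=\mu^{-1/2}\curl f+O(|h|+|E|),\\
(-\Delta-\ka^2)(\eps^{1/2}p)&=-\eps^{-1/2}\div(\eps f)+O(|p|+|\nabla h|+|E|),
\end{align*}
with remainders supported in $\overline{B_1}$ and constants independent of $\ka$.
The first order coupling occurs in one direction only, again because $AB=0$.
Both unknowns are outgoing, so they equal $R_0(\ka)$ applied to the right-hand sides.
With all norms taken in $L^2(B_3)$, \eqref{eq:agmon} gives
\begin{align*}
|\ka|\|h\|+\|\nabla h\|&\leq C\big(|\ka|\|f\|+\|h\|+\|E\|\big),\\
|\ka|\|p\|+\|\nabla p\|&\leq C\big(|\ka|\|f\|+\|p\|+\|\nabla h\|+\|E\|\big).
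\end{align*}
By \eqref{eq:graded}, also $|\ka|^2\|E\|\leq C(\|\nabla h\|+\|\nabla p\|+\|f\|)$.
Together these yield $|\ka|\|E\|+\|h\|+\|p\|\leq C\|f\|$, and hence $\|E\|_{H^1(B_1)}\leq C\|f\|$.

In view of \eqref{eq:out} and \eqref{eq:in}, $R$ has no large poles in $\Lambda_+$.
So $\dim\mathcal N<\infty$.
Combining the estimate with Lemma~\ref{lem:low} and $\cS=\emptyset$, we find that $\cV R(\pm\ka)$ is bounded in $L^2(B_1)^2$, uniformly for $\ka>0$.

\emph{Step 2: boundedness of $W$ and $\cF$.}
Uniqueness of outgoing solutions gives
\[
\Psi(\ka)=U(\ka)-R_0(\ka)\big(1-\cV R(\ka)\big)\cV U(\ka),\qquad
R(-\ka)f=R_0(-\ka)\big(f-\phi(\ka)\big),
\]
where $\phi(\ka):=(1-\cV R(-\ka))\cV R_0(-\ka)f$.
By \eqref{eq:stone}, $\|\cV U(\ka)\|\leq C(1+\ka)^{1/2}$.
So $W$ is bounded by Plancherel's theorem, \eqref{eq:kato2} and duality.

By \eqref{eq:out}, $f-\phi(\ka)-f^\sharp(-\ka)$ is the image of a compactly supported function under $-\Delta-\ka^2$.
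Hence $(\cF f)(\ka)=U(\ka)^*(f-\phi(\ka))$.
By \eqref{eq:stone} and Caccioppoli's inequality,
\[
\|U(\ka)^*\phi(\ka)\|\leq C(1+\ka)^{1/2}\|R_0(-\ka)f\|_{L^2(B_2)}+C(1+\ka)^{-3/2}\|f\|.
\]
Thus \eqref{eq:kato2} shows that $\cF$ is bounded.
We can now pass to the limits in \eqref{eq:abel} and obtain \eqref{eq:parseval} by density.

\emph{Step 3: injectivity.}
Lemma~\ref{lem:jump} gives $\Pi_jW=0$ and $(P+\tau^2)^{-1}W=W(\ka^2+\tau^2)^{-1}$.
So $f_0+Wa=0$ implies $f_0=0$ and $W(ba)=0$ for every polynomial $b$ in $(\ka^2+\tau^2)^{-1}$.
By approximation the same holds if $b$ is the indicator function of an interval.
Therefore $\Psi(\ka)a(\ka)=0$ for almost all $\ka$.
Then $v=U(\ka)a(\ka)$ is outgoing, so that $v=R_0(\ka)(-\Delta-\ka^2)v=0$.
Hence $a=0$.
\end{proof}

\begin{remark}
In the situation of Theorem~\ref{thm:riesz} put $\beta(\ka):=(\omega^2-\ka^2)^{1/2}$, chosen in $[0,\infty)\cup i[0,\infty)$.
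Then $z\mapsto We^{i\beta(\ka)z}\cF$, $z\geq0$, is a bounded semigroup on the range of $W$.
It propagates the radiating part of the transverse field and is the counterpart of the semigroup in \cite{Halla}.
\end{remark}

\subsection{Complex modes}

\begin{proposition}\label{prop:example}
Let $\eps=\mu=n$ in $B_1$ and $\omega=1/n$.
For all large $n$ the operator $P$ has a non-real eigenvalue, and the guided modes and the wave packets do not span a dense subspace of $\LL$.
\end{proposition}

\begin{proof}
Since $\eps=\mu$, any solution of $\nabla\times\mathcal E=\omega\eps\mathcal E$ solves Maxwell's equations with $\mathcal H=-i\mathcal E$.
Where $\omega\eps=k$ is constant, such a solution is given by
\[
E_N=w,\qquad E=(k^2-\beta^2)^{-1}(i\beta\nabla w+k\Curl w),\qquad(\Delta+k^2-\beta^2)w=0.
\]
Let $\beta^2\notin\R$, $q^2=1-\beta^2$ and $\gamma^2=\beta^2-\omega^2$ with $\Re\gamma>0$.
In terms of Bessel functions we take $w=J_1(qr)e^{i\varphi}$ for $r<1$ and $w=J_1(q)K_1(\gamma r)e^{i\varphi}/K_1(\gamma)$ for $r>1$.
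Then $E_N$ is continuous, and $E_\tau$ is continuous if and only if
\begin{equation}\label{eq:disp}
\frac{\beta J_1(q)+qJ_1'(q)}{q^2}+\frac{J_1(q)}{\gamma^2}\Big(\beta+\omega\gamma\frac{K_1'(\gamma)}{K_1(\gamma)}\Big)=0.
\end{equation}
In that case $E$ is an exponentially decaying eigenfunction of $P$, with the non-real eigenvalue $\omega^2-\beta^2$.

As $n\to\infty$, the left-hand side of \eqref{eq:disp} times $q\beta$ converges, locally uniformly in $\{\beta^2\notin\R\}$, to
\[
g(\beta):=J_1(q)/q+\beta J_1'(q).
\]
This is an entire function of exponential type.
For imaginary $\beta\neq0$ it does not vanish, because $q$ is real and $J_1,J_1'$ have no common real zero.
For real $|\beta|>1$ and $t:=(\beta^2-1)^{1/2}$ we have $g(\beta)=I_1(t)/t+\beta I_1'(t)$ and $0<I_1(t)/t<I_1'(t)$.
So $g$ has only finitely many real zeros and grows exponentially as $\beta\to\pm\infty$.
Hence $g$ is not of the form $e^{c\beta}$ times a polynomial, and by Hadamard's theorem it has infinitely many zeros.
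One of them satisfies $\beta^2\notin\R$, and Hurwitz's theorem yields a nearby solution of \eqref{eq:disp} for large $n$.
The associated Riesz projection annihilates all guided modes and, by Lemma~\ref{lem:jump}, all wave packets.
\end{proof}

\appendix

\section{The free resolvent}\label{app:free}

For $\ka\in\Lambda$ let $R_0(\ka)$ be the convolution with $\frac i4H_0^{(1)}(\ka|x|)$.
It is a holomorphic family $L^2_c\to H^2_\loc$ and equals $(-\Delta-\ka^2)^{-1}$ for $0<\arg\ka<\pi$.
Its kernel is a fundamental solution.
Consequently $u=R_0(\ka)(-\Delta-\ka^2)u$ whenever $u$ agrees outside a compact set with $R_0(\ka)\phi$ for a compactly supported distribution $\phi$.

Let $N$ be the convolution with $-\frac1{2\pi}\log|x|$, and let $\chi\in C_c^\infty(\R^2)$.
We use the following standard facts, see \cite{Agmon,Vainberg}:
\begin{gather}
\chi R_0(\ka)\chi f=-\frac{\log\ka+\mathrm{const}}{2\pi}\,\chi\int\chi f+\chi N\chi f+o(\|f\|)\quad\text{in }L^2\text{ as }\ka\to0\text{ in }\Lambda_+,\label{eq:low}\\
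\|\chi R_0(\ka)\chi\|_{H^{-j}\to H^k}\leq C|\ka|^{j+k-1}\quad\text{for }j,k\in\{0,1\},\ \ka\in\Lambda_+,\ |\ka|\geq1,\label{eq:agmon}\\
R_0(\ka)-R_0(-\ka)=\frac i{4\pi}U(\ka)U(\ka)^*,\qquad\|\chi U(\ka)\|\leq C(1+\ka)^{-1/2}\quad\text{for }\ka>0.\label{eq:stone}
\end{gather}

Kato's theorem \cite{Kato}, \cite[Thm.~XIII.25]{RS} states the following.
If $H$ is selfadjoint and $\|\chi1_I(H)\chi\|\leq C|I|$ for all intervals $I$, then $\int_\R\|\chi(H-\sigma\mp i\eta)^{-1}g\|^2\,\mathrm d\sigma\leq C'\|g\|^2$ for all $\eta>0$.
By \eqref{eq:stone} it applies to $H=-\Delta$ and to $H=(-\Delta)^{1/2}$.
For the latter, $2\ka R_0(\ka)=(H-\ka)^{-1}-(H+\ka)^{-1}$.
With Fatou's lemma we obtain
\begin{align}
\sup_{\eta>0}\int_\R\|\chi(-\Delta-\sigma\mp i\eta)^{-1}g\|^2\,\mathrm d\sigma&\leq C\|g\|^2,\qquad g\in L^2,\label{eq:kato1}\\
\int_0^\infty(1+\ka)\|\chi R_0(\pm\ka)g\|^2\,\ka\,\mathrm d\ka&\leq C\|g\|^2,\qquad g\in L^2_c.\label{eq:kato2}
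\end{align}

\section{Holomorphic functions}

For $K\in\mathfrak S_3$ the regularized determinant $\det_3(1+K)$ depends holomorphically on $K$ and vanishes exactly when $1+K$ is not invertible.
In the invertible case \cite[Sec.~XI.9]{DS}
\begin{equation}\label{eq:det}
|{\det}_3(1+K)|\,\big(1+\|(1+K)^{-1}\|\big)\leq\exp\big(C(1+\|K\|^3_{\mathfrak S_3})\big).
\end{equation}

\begin{lemma}[{Cartan's estimate \cite[Ch.~I, Thm.~11]{Levin}}]\label{lem:cartan}
Let $F$ be holomorphic with $|F|\leq M$ for $|\ka-\ka_0|\leq2e\varrho$, let $F(\ka_0)\neq0$ and $0<\eta<1$.
Then
\[
\log\frac M{|F(\ka)|}\leq\Big(3+\log\frac{3e}{2\eta}\Big)\log\frac M{|F(\ka_0)|}
\]
for $|\ka-\ka_0|\leq\varrho$, outside discs whose radii add up to at most $4\eta\varrho$.
\end{lemma}

The last lemma is a special case of a theorem of Tsuji \cite{Tsuji}.
We include the short proof.

\begin{lemma}\label{lem:tsuji}
Let $Z\subset\C^2$ be a closed irreducible analytic curve on which the first coordinate $s$ is not constant.
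Then $Z$ contains a point $(s,\ell)$ with $s<0$.
\end{lemma}

\begin{proof}
Choose $\ell_0$ such that $Z$ is not the line $\ell=\ell_0$.
The set $X:=\{s\colon(s,\ell_0)\in Z\}$ is closed and discrete.
On the connected set $\C\setminus X$ let
\[
\psi(s):=\sup\{-\log|\ell-\ell_0|\colon(s,\ell)\in Z\},\qquad\sup\emptyset:=-\infty.
\]
Since $Z$ is closed, $\psi$ is upper semicontinuous and less than $+\infty$, and a finite supremum is attained.
Suppose that it is attained at $(s_1,\ell_1)$.
A local branch of $Z$ through this point has the form $t\mapsto(s_1+t^k,\ell(t))$.
Averaging $\psi(s_1+t^k)\geq-\log|\ell(t)-\ell_0|$ over small circles gives the sub-mean value inequality at $s_1$.
So $\psi$ is subharmonic, and it is not identically $-\infty$.
The set $\{\psi=-\infty\}$ is therefore polar and contains no line segment \cite[Ch.~3]{Ransford}.
\end{proof}

\end{document}
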